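\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\angles{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasimorphisms detect automorphisms]{An elementary proof that quasimorphisms detect automorphisms of acylindrically hyperbolic groups}
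\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan, Sisto and Vigolo proved that an automorphism of an acylindrically hyperbolic group fixes all homogeneous quasimorphisms, even modulo homomorphisms, only if it is strongly commensurating. We give an elementary proof of their theorem, which evaluates one counting quasimorphism on one explicit product of conjugates. It does not use the classification of commensurating endomorphisms, Dehn filling, or hyperbolically embedded subgroups, and torsion needs no separate treatment. The same argument handles finitely many automorphisms at once.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a direct proof of the theorem of Minasyan--Sisto--Vigolo \cite{MSV} that determines which automorphisms of an acylindrically hyperbolic group are visible to quasimorphisms.

A function $q\colon G\to\mathbb R$ on a group is a \emph{quasimorphism} if $q(xy)-q(x)-q(y)$ is bounded on $G\times G$. We write $Q_h(G)$ for the space of \emph{homogeneous} quasimorphisms, that is, those which restrict to homomorphisms on cyclic subgroups. Following \cite{MSV}, we call $\phi\in\aut(G)$ \emph{strongly commensurating}, and write $\phi\in\aut_{sc}(G)$, if each element of $G$ has a positive power that is conjugate to its own image under $\phi$.

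\begin{alphthm}[{\cite[Theorem B]{MSV}}]\label{thm:main}
For an automorphism $\phi$ of an acylindrically hyperbolic group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\phi\notin\aut_{sc}(G)$;
\item[(ii)] $q\circ\phi\neq q$ for some $q\in Q_h(G)$;
\item[(iii)] for some $q\in Q_h(G)$ and $g\in G$, the function $q$ is unbounded on $\angles g$, the function $q\circ\phi$ vanishes on $\angles g$, and $q-q\circ\phi$ is not a homomorphism.
\end{itemize}
Thus the action of $\aut(G)$ on $Q_h(G)$ has kernel $\aut_{sc}(G)$.
\end{alphthm}

For free groups, this kernel had been found by Hartnick--Schweitzer \cite[Proposition~5.1]{HS}. The proof of the general case in \cite{MSV} first factors out the maximal finite normal subgroup of $G$. It then uses the main technical theorem of Antol\'in--Minasyan--Sisto \cite{AMS} to find an element that is not commensurable to its image. Algebraic Dehn filling \cite{DGO} and the theory of special elements turn this into a hyperbolically embedded family of four cyclic subgroups, and $q$ comes from the extension theorem of Hull--Osin \cite{HO}.

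We use none of these results. Apart from the basic properties of homogeneous quasimorphisms, we quote only the four standard facts (F1)--(F4) of Section~\ref{sec:prelims}, none of which concerns automorphisms. The argument gives the following stronger form of the implication (i)$\Rightarrow$(iii).

\begin{alphthm}\label{thm:finite}
Let $G$ be acylindrically hyperbolic and let $\Phi\subseteq\aut(G)\smallsetminus\aut_{sc}(G)$ be finite. There exist $g\in[G,G]$ and $q\in Q_h(G)$ such that $q(g)=1$ and $q(\phi(g))=0$ for all $\phi\in\Phi$.
\end{alphthm}

\subsection*{Idea of the proof and structure of the paper}
Let $a$ be a suitable power of an arbitrary loxodromic element. If $\phi\notin\aut_{sc}(G)$, a pigeonhole argument gives finitely many conjugates $a_1,\dots,a_k$ of $a$ on which $\phi$ agrees with no inner automorphism (Lemma~\ref{lem:local}). For large $n$, put
\begin{equation}\label{eq:word}
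g\coloneqq a_1^{n}\,a_2^{2n}\cdots a_{k-1}^{(k-1)n}\,a_k^{-\binom k2 n}.
\end{equation}
The exponents add up to zero, so $g\in[G,G]$. The axis of $g$ is a periodic broken line whose sides have $k$ different lengths. An element conjugating a power of $g$ to a power of $\phi(g)$ must match the corners of the two broken lines, and the lengths allow only one matching up to a period. This would make $\phi$ inner on $a_1,\dots,a_k$ (Proposition~\ref{prop:word}). The same statement for the identity automorphism shows that no non-trivial power of $g$ is conjugate to its inverse. A counting quasimorphism therefore separates $g$ from $\phi(g)$.

Several ingredients have a history. Products of large, unequal powers are used by Bestvina--Fujiwara \cite[Proposition~2]{BF}, who also work inside $[G,G]$ to exclude homomorphisms. Comparing such products with their images is the strategy of Minasyan--Osin \cite{MO} and of \cite{AMS}. Proposition~\ref{prop:word} is akin to the test words of Ivanov \cite{Iv} and Bogopolski \cite[Section~12]{Bog2}. The simplification here comes from taking all the $a_i$ in one conjugacy class, with $\angles a$ characteristic in its maximal virtually cyclic overgroup. Axes that fellow travel then belong to \emph{equal} elements, so no finite error terms arise.

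Section~\ref{sec:prelims} contains known material, including proofs of the two lemmas that we take from \cite{BF}. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:end} records two by-products.

\section{Preliminaries}\label{sec:prelims}
\subsection{Acylindrically hyperbolic groups}
From now on $G$ is acylindrically hyperbolic. By \cite[Theorem~1.2]{Osin}, we may fix a symmetric generating set $X$ whose Cayley graph is hyperbolic, has more than two boundary points, and carries an acylindrical action of $G$. Let $d$ be the word metric and $\abs g\coloneqq d(1,g)$. \emph{Acylindricity} means that for every $C$ there are $D,M$ such that, whenever $d(x,y)\geq D$, at most $M$ elements of $G$ move both $x$ and $y$ by at most $C$.

The number $\tau(g)\coloneqq\lim_{i\to\infty}\abs{g^i}/i$ is invariant under conjugation, and $\abs{g^i}\geq\tau(g^i)=\abs i\,\tau(g)$. The element $g$ is \emph{loxodromic} if $\tau(g)>0$. By a \emph{$\lambda$-quasigeodesic} we mean a finite or bi-infinite sequence $(p_i)$ in $G$ with
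\[
\abs{i-j}/\lambda-\lambda\leq d(p_i,p_j)\leq\lambda\abs{i-j}\quad\text{for all }i,j.
\]
The powers of a loxodromic element are an example. For $g$ of infinite order, consider the subgroup
\[
E(g)\coloneqq\{x\in G\mid xg^rx^{-1}=g^s\text{ for some }r,s\in\mathbb Z\smallsetminus\{0\}\}.
\]
It contains the centralizer of $g$ and does not change when $g$ is replaced by a non-trivial power. We will use the following facts.

\begin{itemize}
\item[(F1)] $G$ is not virtually cyclic and contains a loxodromic element. Every non-loxodromic element generates a bounded subgroup \cite[Theorem~1.1]{Osin}, \cite[Lemma~2.2]{Bow}.
\item[(F2)] If $g$ is loxodromic, then $\angles g$ has finite index in $E(g)$ \cite[Lemma~6.5 and Corollary~6.6]{DGO}.
\item[(F3)] \emph{Morse lemma.} If two finite $\lambda$-quasigeodesics start within $R$ of each other and end within $R$ of each other, their Hausdorff distance is bounded in terms of $\lambda$ and $R$. If two bi-infinite $\lambda$-quasigeodesics are at finite Hausdorff distance, this distance is bounded in terms of $\lambda$. (See \cite[III.H.1.7]{BH} for common endpoints; these variants follow because geodesic quadrilaterals are thin.)
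\item[(F4)] \emph{Local-to-global principle.} For every $\lambda_0$ there are $L,\lambda$ such that a sequence is a $\lambda$-quasigeodesic as soon as any $L$ consecutive terms form a $\lambda_0$-quasigeodesic \cite[Chapter~3, Theorem~1.4]{CDP}.
\end{itemize}

The first lemma is a form of \cite[Proposition~6]{BF}; see also \cite{Bog1}.

\begin{lemma}\label{lem:overlap}
Let $g\in G$ be loxodromic, $h\in G$ and $R\geq0$. There is $N\in\mathbb N$ such that, if
\[
d(x,y)\leq R\quad\text{and}\quad d(xg^i,yh^j)\leq R
\]
for some $x,y\in G$, $i\geq N$ and $j\geq0$, then $xg^rx^{-1}=yh^sy^{-1}$ for some $r,s>0$.
\end{lemma}
\begin{proof}
If $h$ is not loxodromic, then by (F1) the hypothesis fails for large $i$. So let $h$ be loxodromic. We may assume that $x=1$, and we put $f\coloneqq yhy^{-1}$. This element moves each point $yh^t$ by $\abs h$. By (F3), it therefore moves each of $1,g,\dots,g^i$ by at most a constant $C=C(g,h,R)$.

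Take $D,M$ from acylindricity, and $l>0$ with $\abs{g^l}\geq D$. If $i\geq l+M$, the elements $g^{-t}fg^t$ with $0\leq t\leq M$ move both $1$ and $g^l$ by at most $C$, so two of them coincide. Hence $f\in E(g)$, and $f^s=g^r$ for some $r\in\mathbb Z$ and $1\leq s\leq e\coloneqq[E(g):\angles g]$.

Let $p\coloneqq\lfloor j/s\rfloor$. The point $yh^j=g^{pr}yh^{j-ps}$ is within $R+e\abs h$ of $g^{pr}$. If $r\leq0$, this gives $i\,\tau(g)\leq d(g^i,g^{pr})\leq2R+e\abs h$, which is false for large $i$.
\end{proof}

\subsection{Quasimorphisms}
Homogeneous quasimorphisms are constant on conjugacy classes, and every quasimorphism $f$ has a \emph{homogenization} $x\mapsto\lim_{m\to\infty}f(x^m)/m$, which lies in $Q_h(G)$; see \cite[Section~2.2]{Cal}. The second lemma is a form of \cite[Proposition~5]{BF}, and its proof is Fujiwara's counting construction \cite{Fuj}.

\begin{lemma}\label{lem:counting}
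Let $g\in G$ be loxodromic and let $H\subseteq G$ be finite. Suppose that no positive power of $g$ is conjugate to a positive power of an element of $Z\coloneqq\{g^{-1}\}\cup H\cup H^{-1}$. Then some $q\in Q_h(G)$ satisfies $q(g)=1$ and $q|_H=0$.
\end{lemma}
\begin{proof}
By (F3), there is an integer $\Delta\geq1$ such that
\begin{equation}\label{eq:Delta}
\abs{g^{i+j}}\geq\abs{g^i}+\abs{g^j}-\Delta+1\quad\text{for all }i,j\geq0.
\end{equation}
Let $w\coloneqq g^n$, with $n$ so large that $\abs w\geq2\Delta$. Consider positive words in the alphabet $X\sqcup\{w\}$, where a letter of $X$ costs $1$ and the letter $w$ costs $\abs w-\Delta$. Let $\rho(x,y)$ be the least cost of a word representing $x^{-1}y$. Then $\rho$ is left-invariant, satisfies the triangle inequality, and $0\leq\rho\leq d$.

A cheapest word traces an \emph{optimal path} from $x$ to $y$ in the Cayley graph, once each letter $w$ is replaced by a geodesic. A subpath of length $\ell$, with endpoints at distance $\ell'$, shares edges with at most $\ell/\abs w+2$ of these geodesics. Straightening it cannot lower the cost, so $\ell-\ell'\leq\Delta(\ell/\abs w+2)$, and hence $\ell\leq2\ell'+4\Delta$. Thus optimal paths are $2\Delta$-quasigeodesics, whatever $n$ is.

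Put $\alpha(x,y)\coloneqq\rho(y,x)-\rho(x,y)$. Given $x_1,x_2,x_3\in G$, hyperbolicity and (F3) provide $p\in G$ uniformly close to all optimal paths between two of them. Cutting the corresponding words near $p$ shows that, for $i\neq j$, the numbers $\rho(x_i,x_j)$ and $\rho(x_i,p)+\rho(p,x_j)$ differ by at most a constant depending only on $w$ and $\Delta$. So $\alpha(x_1,x_2)+\alpha(x_2,x_3)+\alpha(x_3,x_1)$ is bounded, and $f(x)\coloneqq\alpha(1,x)$ is a quasimorphism.

We claim that, for large $n$, we have $\rho(1,z^m)=\abs{z^m}$ for all $z\in Z$ and $m\geq1$. Otherwise a cheapest word for $z^m$ uses $w$, so an optimal path from $1$ to $z^m$ passes through some $x$ and later through $xg^n$. If $z$ is not loxodromic, the length of this path is bounded independently of $m$ and $n$, which is absurd for large $n$. If $z$ is loxodromic, (F3) places $xg^n$ near some $z^j$ with $j\geq0$. Applied again to the part of the path ending at $xg^n$, it places $x$ near some $z^i$ with $0\leq i\leq j$. Both distances are bounded independently of $m$ and $n$. For large $n$, Lemma~\ref{lem:overlap} then contradicts the hypothesis, proving the claim.

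By the claim, $f(h^m)=0$ for all $h\in H$ and $m\geq1$. By the claim and \eqref{eq:Delta},
\[
f(w^m)=\abs{w^{-m}}-\rho(1,w^m)\geq\abs{w^m}-m(\abs w-\Delta)\geq m.
\]
So the homogenization of $f$ is zero on $H$ and positive at $g$, and it remains to rescale.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{definition}
An element $a\in G$ is \emph{rigid} if $\psi(a)=a^{\pm1}$ for every $\psi\in\aut(G)$ such that $\angles a\cap\angles{\psi(a)}\neq\{1\}$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Every loxodromic element $g$ has a rigid positive power.
\end{lemma}
\begin{proof}
By (F2), the group $E(g)$ is finitely generated, so it has finitely many subgroups of index $[E(g):\angles g]$. Their intersection is characteristic in $E(g)$ and is generated by a positive power $a$ of $g$. If $\angles a\cap\angles{\psi(a)}\neq\{1\}$, then $\psi(E(g))=E(\psi(g))=E(g)$, so $\psi$ preserves $\angles a$.
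\end{proof}

For the rest of the paper, fix a rigid loxodromic element $a$. Its conjugacy class $\mathcal C$ is infinite, because $E(a)$ has infinite index in $G$ by (F1) and (F2). Let $\mathcal A\supseteq\mathcal C$ be the set of images of $a$ and $a^{-1}$ under all automorphisms of $G$. Every element of $\mathcal A$ is rigid and has infinite order, so
\begin{equation}\label{eq:roots}
b,c\in\mathcal A,\quad r,s>0,\quad b^r=c^s\quad\Longrightarrow\quad b=c.
\end{equation}
We say that $\phi\in\aut(G)$ is \emph{inner on} $S\subseteq G$ if the set
\[
U(S)\coloneqq\{u\in G\mid\phi(c)=ucu^{-1}\text{ for all }c\in S\}
\]
is non-empty.

\begin{lemma}\label{lem:local}
If $\phi\in\aut(G)$ is inner on every finite subset of $\mathcal C$, then $\phi\in\aut_{sc}(G)$. If moreover $G$ has no non-trivial finite normal subgroup, then $\phi$ is inner.
\end{lemma}
\begin{proof}
Pick $b,c\in\mathcal C$ with $c\neq b^{\pm1}$, and let $F$ be their common centralizer. By (F2), both $F\cap\angles b$ and $F\cap\angles c$ have finite index in $F$. By \eqref{eq:roots} they intersect trivially, so $F$ is finite, and so is its coset $U(\{b,c\})$.

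Choose a finite $S\subseteq\mathcal C$ for which $U(S)$ has the fewest elements. Adding an element of $\mathcal C$ to $S$ cannot shrink $U(S)$, so $U(\mathcal C)=U(S)\neq\emptyset$. Composing with an inner automorphism, we may thus assume that $\phi$ fixes $\mathcal C$ pointwise.

As in the proof of \cite[Theorem~2.11]{MSV}, for $x\in G$ and $z\in\mathcal C$ we now have $xzx^{-1}=\phi(x)z\phi(x)^{-1}$. So $x^{-1}\phi(x)$ lies in the centralizer $K\leq F$ of $\mathcal C$, which is a finite normal subgroup of $G$. If $K$ is trivial, $\phi$ is the identity. In general, $x^{-i}\phi(x^i)=x^{-j}\phi(x^j)$ for some $i<j$, and then $\phi(x^{j-i})=x^{j-i}$.
\end{proof}

Call a finite set $S\subseteq\mathcal C$ \emph{admissible} if it has at least three elements, no two of which are mutually inverse. As $\mathcal C$ is infinite, each of its finite subsets lies in $S\cup S^{-1}$ for some admissible $S$.

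\begin{proposition}\label{prop:word}
Let $S=\{a_1,\dots,a_k\}$ be an admissible set with $k$ elements, and let $\phi\in\aut(G)$. For all large $n$, the element $g$ defined by \eqref{eq:word} is loxodromic and has the following property: if $g^r$ is conjugate to $\phi(g)^s$ for some non-zero integers $r,s$, then $r=s$ and $\phi$ is inner on $S$.
\end{proposition}
\begin{proof}
Replace $a_k$ by its inverse and put $b_i\coloneqq\phi(a_i)$, so that
\[
g=a_1^{nm_1}\cdots a_k^{nm_k}\quad\text{and}\quad h\coloneqq\phi(g)=b_1^{nm_1}\cdots b_k^{nm_k},
\]
where $m_1,\dots,m_k$ are distinct positive integers. The indices of $a_i$, $b_i$ and $m_i$ are read modulo $k$. In this proof, \emph{bounded} and \emph{large} refer to constants that depend only on $S$ and $\phi$.

By Lemma~\ref{lem:overlap} and \eqref{eq:roots}, for every $R$ there is $N(R)$ such that
\begin{equation}\label{eq:match}
d(x,y)\leq R,\quad d(xb^j,yc^{j'})\leq R\quad\Longrightarrow\quad xbx^{-1}=ycy^{-1}
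\end{equation}
whenever $j\geq N(R)$, $j'\geq0$, and $b,c\in\{a_i^{\pm1},b_i^{\pm1}\mid1\leq i\leq k\}$ with $b$ loxodromic.

\smallskip\noindent\emph{Step 1: the axis of $g$.}
Define \emph{corners} $x_i$, for $i\in\mathbb Z$, by $x_0=1$ and $x_i=x_{i-1}a_i^{nm_i}$. Then $x_{i+k}=gx_i$. Join $x_{i-1}$ to $x_i$ by the \emph{$i$-th side} $(x_{i-1}a_i^j)_{0\leq j\leq nm_i}$, and let $P$ be the resulting bi-infinite sequence.

Around $x_i$, the sequence $P$ is a translate of
\[
\dots,b^2,b,1,c,c^2,\dots,\qquad\text{where } b=a_i^{-1}\neq a_{i+1}=c.
\]
This is a quasigeodesic, because $\abs{b^j}+\abs{c^{j'}}-d(b^j,c^{j'})$ is bounded for $j,j'\geq0$. Indeed, otherwise thinness of triangles and (F3) would give a constant $R$ and pairs $j,j'\geq0$, with $j$ arbitrarily large, such that $d(b^j,c^{j'})\leq R$. Then \eqref{eq:match} would give $b=c$.

Each side has at least $n$ steps. So for large $n$, (F4) shows that $P$ is a $\lambda$-quasigeodesic with $\lambda$ bounded. In particular $\tau(g)\geq n/\lambda$, and $g$ is loxodromic.

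\smallskip\noindent\emph{Step 2: the axis of $h$.}
From now on, suppose that $ug^ru^{-1}=h^s$ with $r,s\neq0$. The automorphism $x\mapsto u^{-1}\phi(x)u$ then sends a rigid power of $g$ (Lemma~\ref{lem:rigid}) to itself or its inverse. Hence $\abs h\geq\tau(h)=\tau(g)\geq n/\lambda$. If $\phi(a)$ were not loxodromic, each $\angles{b_i}$ would be bounded by (F1), and so would $\abs h$. As $n$ is large, the $b_i$ are therefore loxodromic.

Step 1 now applies to the $b_i$ and gives a quasigeodesic $P'$, with bounded constant and with corners $y_i$. Each of $uP$ and $P'$ is a finite union of $\angles{h^s}$-orbits, so their Hausdorff distance is finite. By (F3), each lies in the $R$-neighbourhood of the other, with $R$ bounded.

\smallskip\noindent\emph{Step 3: corners lie near corners.}
Let $x\coloneqq ux_i$, and assume that $n\geq N\coloneqq N(R)$. The points $xa_i^{-N}$, $x$, $xa_{i+1}^N$ of $uP$ are within $R$ of points $y^-,y,y^+$ of $P'$.

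Suppose that $y^-,y,y^+$ lie on a single side, say the $l$-th. Then $y^\pm\in y\angles{b_l}$, so by \eqref{eq:match} both $xa_i^{-1}x^{-1}$ and $xa_{i+1}x^{-1}$ belong to $\{yb_l^{\pm1}y^{-1}\}$. This contradicts $a_{i+1}\neq a_i^{\pm1}$. Hence the segment of $P'$ spanned by $y^-,y,y^+$ contains a corner. This segment has bounded diameter, since $P'$ is a quasigeodesic and the three points are at bounded distance from each other.

Thus every corner of $uP$ is within a bounded distance $B$ of a corner of $P'$, and by symmetry we may assume the converse as well. For large $n$, distinct corners of the same sequence are more than $2B$ apart. We obtain a bijection $\sigma\colon\mathbb Z\to\mathbb Z$ with $d(ux_i,y_{\sigma(i)})\leq B$ for all $i$.

\smallskip\noindent\emph{Step 4: $\sigma$ is a shift by a multiple of $k$.}
Suppose that an integer $j$ lies strictly between $\sigma(i-1)$ and $\sigma(i)$. By (F3), the corner $y_j$ is at bounded distance from the $i$-th side of $uP$, and hence so is $ux_{\sigma^{-1}(j)}$. But the latter is at least $n$ steps away from that side along $uP$, which is impossible for large $n$. Therefore $\sigma(i)=t+\varepsilon i$ for some $t\in\mathbb Z$ and $\varepsilon=\pm1$.

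The ends of the $i$-th side of $uP$ are thus within $B$ of the ends of the $i'$-th side of $P'$, where $i'=t+i$ if $\varepsilon=1$ and $i'=t+1-i$ if $\varepsilon=-1$. For $n\geq N(B)$, \eqref{eq:match} gives
\begin{equation}\label{eq:sides}
(ux_{i-1})\,a_i\,(ux_{i-1})^{-1}=y_{\sigma(i-1)}\,b_{i'}^{\varepsilon}\,y_{\sigma(i-1)}^{-1}.
\end{equation}
In particular $\tau(\phi(a))=\tau(a)$, so
\[
\abs{a_i^{nm_i}}=nm_i\tau(a)+o(n)\quad\text{and}\quad\abs{b_{i'}^{nm_{i'}}}=nm_{i'}\tau(a)+o(n).
\]
These two numbers differ by at most $2B$. For large $n$ this forces $m_i=m_{i'}$, that is, $i'\equiv i\pmod k$ for all $i$. If $\varepsilon=-1$, the cases $i=0$ and $i=1$ give $k\mid2$, whereas $k\geq3$. So $\varepsilon=1$ and $k\mid t$.

\smallskip\noindent\emph{Step 5: conclusion.}
Replacing $u$ by $h^{-t/k}u$, we may assume that $t=0$. We show by induction that $ua_iu^{-1}=b_i$ for $i=1,\dots,k$. If this holds for all smaller indices, then $ux_{i-1}=y_{i-1}u$, and \eqref{eq:sides} reduces to $ua_iu^{-1}=b_i$. So $\phi$ is inner on $S$. Finally, $ugu^{-1}=h$, which gives $h^r=h^s$ and $r=s$.
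\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma~\ref{lem:local}, each $\phi\in\Phi$ fails to be inner on some finite subset of $\mathcal C$. Choose an admissible $S$ such that $S\cup S^{-1}$ contains all these subsets. Then no $\phi\in\Phi$ is inner on $S$.

Define $g$ by \eqref{eq:word}, with $n$ so large that Proposition~\ref{prop:word} applies to the identity and to every $\phi\in\Phi$. Then $g$ is loxodromic, and no positive power of $g$ is conjugate to a negative power of $g$, or to a non-trivial power of any $\phi(g)$ with $\phi\in\Phi$. Lemma~\ref{lem:counting}, with $H=\{\phi(g)\mid\phi\in\Phi\}$, provides $q$. The $a_i$ have the same image in the abelianization of $G$ and the exponents in \eqref{eq:word} add up to zero, so $g\in[G,G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and take $g$ and $q$ from Theorem~\ref{thm:finite} with $\Phi=\{\phi\}$. Then $q(g^m)=m$ and $q(\phi(g^m))=0$ for all $m\in\mathbb Z$. The function $q-q\circ\phi$ takes the value $1$ at $g\in[G,G]$, so it is not a homomorphism. This proves (iii), which clearly implies (ii).

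If (i) fails, then for each $x\in G$ there is $m\geq1$ with $\phi(x^m)$ conjugate to $x^m$. Every $q\in Q_h(G)$ then satisfies $m\,q(\phi(x))=q(\phi(x^m))=q(x^m)=m\,q(x)$, so (ii) fails too.
\end{proof}

\section{Concluding thoughts}\label{sec:end}
The argument also reproves the case of automorphisms in the theorem from \cite{AMS} on which \cite{MSV} relies. Suppose that $\phi\in\aut(G)$ is \emph{commensurating}, meaning that for every $g\in G$ there are $r,s\neq0$ with $g^r$ conjugate to $\phi(g)^s$. By Proposition~\ref{prop:word}, $\phi$ is inner on every finite subset of $\mathcal C$. If $G$ has no non-trivial finite normal subgroup, then $\phi$ is inner by Lemma~\ref{lem:local}; compare \cite[Theorem~7.5]{AMS}. For such $G$ we get $\aut_{sc}(G)=\inn(G)$. Hence the faithfulness of the action of $\out(G)$ on $Q_h(G)/\Hom(G,\mathbb R)$ \cite[Corollary~D]{MSV} needs no further input either.

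Hagen and Sisto \cite[Question~1.5]{HaSi} asked whether, given finitely many non-inner automorphisms of a torsion-free acylindrically hyperbolic group, some element is conjugate to none of its images. By the previous paragraph, the element $g$ of Theorem~\ref{thm:finite} has this property. When $\aut(G)$ is itself acylindrically hyperbolic and has no non-trivial finite normal subgroup, Fournier-Facio \cite[Proposition~2.6]{FF} had found one element that works for all non-inner automorphisms simultaneously.

\begin{remark}
When $G$ has no non-trivial finite normal subgroup, the intermediate result \cite[Theorem~3.4]{MSV} also arranges that $E(g)=\angles g$ and that $\phi(g)$ is loxodromic. These properties are not part of Theorem~\ref{thm:main}, and the proof above neither uses nor establishes them.
\end{remark}

\end{document}
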